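\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of weak and strong disorder]{A short proof of weak and
strong disorder for the stochastic heat equation in $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukherjee, Shamov and Zeitouni showed that the mollified stochastic heat
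equation in dimension $d\geq3$ passes from weak to strong disorder at a
coupling constant $\bar\beta\in(0,\infty)$. We give a short, self-contained
proof. Strong disorder is obtained from one application of Jensen's inequality
and one of It\^o's formula, by giving a Brownian path a drift towards a second,
independent path. The argument needs no discretization, small-ball estimate or
Gaussian comparison. It also gives an explicit upper bound on $\bar\beta$ and a
rate of decay.
\end{abstract}

\maketitle

\section{Motivation and introduction}\label{sec-intro}

Let $\eta$ be a space-time white noise. The stochastic heat equation
\[
\partial_t u=\tfrac12\Delta u+\beta\,u\,\eta
\]
formally describes the partition function of a Brownian directed polymer, and
its logarithm formally solves the KPZ equation. To give it a meaning, one
smooths $\eta$ in space at scale $\eps$ and lets $\eps\to0$. For $d=1$ a limit
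exists at fixed $\beta$ \cite{BC95}. For $d=2$ the coupling must vanish
logarithmically, and a phase transition appears on that scale \cite{CSZ17}.

For $d\geq3$ the right coupling is $\beta\eps^{(d-2)/2}$. Mukherjee, Shamov and
Zeitouni \cite{MSZ16} proved that there is then a threshold
$\bar\beta\in(0,\infty)$. Below it, the solution at a given point converges in
law to a positive random variable (\emph{weak disorder}). Above it, the
solution tends to zero in probability (\emph{strong disorder}). This mirrors
the phase diagram of lattice polymers \cite{IS88,B89,CSY03,CY06}.

Weak disorder for small $\beta$ follows from a second moment bound, which for
the Brownian polymer goes back to \cite{RT05}. The main work is to prove strong
disorder for large $\beta$, and we know of three approaches to it. The proof in
\cite{MSZ16} size-biases the noise along a Brownian path $W$ and keeps only the
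paths $W'$ that stay in a thin tube around $W$. It bounds the probability of
this random tube using the subadditive ergodic theorem, Gaussian concentration
and a Dirichlet eigenvalue, and it controls the noise in the tube by Kahane's
comparison inequality. Cadel, Tindel and Viens \cite{CTV08} had earlier shown
that the quenched free energy of the Brownian polymer is $o(\beta^2)$ as
$\beta\to\infty$, which also implies strong disorder. They approximate the path
by a lattice jump process and bound the supremum of a Gaussian field by metric
entropy. Finally, there is the fractional moment method \cite{CSY03,L11}, which
in the continuum splits the paths according to the boxes they visit and sums
over these skeletons. Recent versions of it show that strong disorder implies
exponential decay, on the lattice \cite{JL24} and for a family of polynomially
decaying covariances \cite{HXX26}.

The proof below neither restricts nor splits the set of paths. As in
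\cite{MSZ16}, we exploit the paths $W'$ that stay near $W$, but we produce them
by giving $W'$ a drift towards $W$. Jensen's inequality then bounds the moment
of order $1/2$ of the partition function by an expectation over two Brownian
motions, with the noise integrated out exactly. Keeping $W'$ near $W$ gains a
rate of order $\beta^2$, while It\^o's formula shows that the drift costs only
a rate of order $\beta$. The whole argument consists of Lemma~\ref{lem-jensen}
and Proposition~\ref{prop-drift}.

To our knowledge this argument is new, although its ingredients are not.
Size-biasing of polymers appears in \cite{Bi04}, and is combined with
fractional moments in \cite{JL24}. Bounding a partition function from below by
adding a drift and applying Jensen's inequality is standard, see
\cite{BD98,MN20}. Drifts that track a Brownian path are used for Gibbs measures
in \cite{OST24}. The remaining steps, in Section~\ref{sec-weak} and in the proof
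of Corollary~\ref{cor-beta}, are short versions of known arguments. We credit
them where they occur and prove them in full.

\section{Main results}\label{sec-results}

\subsection{Preliminaries}
Fix $d\geq3$ and a smooth, even, compactly supported function $\phi\geq0$ on
$\R^d$ with $\int\phi=1$. Put $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$ and
$V=\phi\star\phi$. Then $V$ is continuous and compactly supported,
$\int V=1$, and $0\leq V\leq V(0)=\|\phi\|_2^2$.

Let $B$ be a cylindrical Wiener process on $L^2(\R^d)$, defined on
$(\Omega,\F,\P)$, and set $B_{\eps,t}(x)=B_t(\phi_\eps(x-\cdot))$. For
$\beta>0$, let $u_{\eps,t}$ solve the It\^o equation
\begin{equation}\label{spde}
\d u_{\eps,t}=\tfrac12\Delta u_{\eps,t}\,\d t
+\beta\eps^{(d-2)/2}\,u_{\eps,t}\,\d B_{\eps,t},\qquad u_{\eps,0}=1 .
\end{equation}
We abbreviate $u_\eps=u_{\eps,1}$ and $u_\eps(f)=\int f(x)u_\eps(x)\,\d x$.
Two constants will appear:
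\[
\kappa=\int_0^\infty\min\{V(0),(4\pi s)^{-d/2}\}\,\d s,
\qquad K=V(0)+\tfrac12\|\nabla\phi\|_2^2 .
\]
The first is finite because $d\geq 3$.

\subsection{The two phases}
The next three statements contain Theorems 2.1 and 2.2 and Corollary 2.3 of
\cite{MSZ16}.

\begin{theorem}[Weak disorder]\label{thm-weak}
Let $\beta<\beta_\star:=\kappa^{-1/2}$. As $\eps\to0$, we have
$u_\eps(f)\to\int f$ in $L^1(\P)$ for every $f\in L^1(\R^d)$. Moreover, for
every $x\in\R^d$, $u_\eps(x)$ converges in law to a non-constant, almost surely
positive random variable $Z_\infty=Z_\infty(\beta)$.
\end{theorem}

\begin{theorem}[Strong disorder]\label{thm-strong}
Let $\beta>\beta^*:=4d\sqrt{6K}/V(0)$. For all $x\in\R^d$ and $\eps>0$,
\[
\E\big[u_\eps(x)^{1/2}\big]\leq
\exp\Big\{-\frac{V(0)\,\beta\,(\beta-\beta^*)}{8\,\eps^{2}}\Big\}.
\]
In particular, $u_\eps(x)\to0$ in probability as $\eps\to0$.
\end{theorem}

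\begin{cor}\label{cor-beta}
There is $\bar\beta\in[\beta_\star,\beta^*]$ with the following property. For
$\beta<\bar\beta$, all conclusions of Theorem~\ref{thm-weak} hold. For
$\beta>\bar\beta$ and every $x\in\R^d$, $u_\eps(x)\to0$ in probability.
\end{cor}

\begin{remark}
In \cite{MSZ16} the convergence of $u_\eps(f)$ is proved for small $\beta$. Its
extension to the whole weak disorder phase is due to Cosco, Nakajima and
Nakashima \cite{CNN22}. Like \cite{MSZ16}, we make no claim about
$\beta=\bar\beta$.
\end{remark}

\subsection{The polymer representation}
Let $\xi$ be a white noise on $\R_+\times\R^d$, and let $\F_t$ be generated by
its restriction to $[0,t]\times\R^d$. Write $E_x$ for expectation over a
Brownian motion $W$ started at $x$ and independent of the noise. For a
continuous path $w$, define
\[
H_t(w)=\int_0^t\!\!\int_{\R^d}\phi(y-w_s)\,\xi(\d s,\d y),\qquad
\Lambda_t(w)=\e^{\beta H_t(w)-\beta^2V(0)t/2},\qquad
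Z_t(x)=E_x\big[\Lambda_t(W)\big].
\]
The map $w\mapsto H_t(w)$ is continuous into $L^2(\P)$, so we may take a version
that is jointly measurable in the noise and the path.

The classical Feynman--Kac formula for \eqref{spde} (see \cite{BC95} and
\cite[Section 2.3]{MSZ16}) reads
\[
u_\eps(x)=E_x\exp\Big\{\beta\eps^{\frac{d-2}2}\int_0^1\!\!\int_{\R^d}
\phi_\eps(y-W_{1-s})\,\dot B(s,y)\,\d y\,\d s-\frac{\beta^2V(0)}{2\eps^2}\Big\}.
\]
Here $\eps^{(d+2)/2}\dot B(1-\eps^2s,\eps y)$ is a white noise on
$[0,\eps^{-2}]\times\R^d$, and $\eps^{-1}W_{\eps^2s}$ is a Brownian motion
started at $x/\eps$. A change of variables therefore gives
\begin{equation}\label{scaling}
\big(u_\eps(x)\big)_{x\in\R^d}\ \stackrel{(\mathrm d)}{=}\
\big(Z_{\eps^{-2}}(x/\eps)\big)_{x\in\R^d}.
\end{equation}
The law of the process $t\mapsto Z_t(x)$ does not depend on $x$, and we write
$Z_t=Z_t(0)$. This is a positive $(\F_t)$-martingale of mean one, so it
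converges almost surely to a limit $Z_\infty$ with $\E Z_\infty\leq1$.

The field $H_t$ is centered Gaussian with covariance
$\int_0^tV(w_s-w'_s)\,\d s$. Hence, for every $p\in\R$,
\begin{equation}\label{gauss}
\E\big[\Lambda_t(w)\Lambda_t(w')^{p}\big]
=\exp\Big\{\beta^2p\int_0^tV(w_s-w_s')\,\d s+\beta^2\,\frac{p(p-1)}2\,V(0)\,t\Big\}.
\end{equation}
We use this identity with $p=1$ in Section~\ref{sec-weak} and with $p=-1/2$ in
Section~\ref{sec-strong}. In both sections, $W$ and $W'$ are independent
Brownian motions started at $0$, and $D=W-W'$. We write $\bE$ for expectation
over the pair, and $E'$ for expectation over $W'$ alone.

\section{Proof of Theorem \ref{thm-weak}: second moments}\label{sec-weak}

Taking $p=1$ in \eqref{gauss} gives
\begin{equation}\label{second}
\E\big[Z_t(x)Z_t(y)\big]=\bE\exp\Big\{\beta^2\int_0^tV(x-y+D_s)\,\d s\Big\}.
\end{equation}
The first lemma is Khas'minskii's bound \cite{K59}.

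\begin{lemma}\label{lem-L2}
If $\beta<\beta_\star$, then $\sup_t\E Z_t^2<\infty$.
\end{lemma}

\begin{proof}
The density of $D_s$ is at most $(4\pi s)^{-d/2}$, so
$\int_0^\infty\bE V(z+D_s)\,\d s\leq\kappa$ for every $z$. Expand the
exponential in \eqref{second} and apply the Markov property at the successive
times:
\[
\E Z_t^2\leq\sum_{k\geq0}\beta^{2k}\int_{0<s_1<\dots<s_k}
\bE\Big[\prod_{i=1}^kV(D_{s_i})\Big]\d s_1\cdots\d s_k
\leq\sum_{k\geq0}(\beta^2\kappa)^k<\infty.\qedhere
\]
\end{proof}

The next two lemmas hold for every $\beta>0$. The first combines the zero--one
law of \cite{B89} with the argument of \cite[Proposition 3.1]{CY06}.

\begin{lemma}\label{lem-dich}
If $\E Z_\infty>0$, then $Z_t\to Z_\infty$ in $L^1(\P)$, and $Z_\infty$ is
almost surely positive and not constant.
\end{lemma}

\begin{proof}
Let $m=\E Z_\infty$. For integers $n,k\geq1$, let $Z_k^{(n)}(y)$ be $Z_k(y)$
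computed with the shifted noise $\xi(n+\cdot,\cdot)$, and put
$Y_n(y)=\liminf_{k}Z_k^{(n)}(y)$. The field $Y_n$ is independent of $\F_n$, and
$\E Y_n(y)=m$ for all $y$. The Markov property gives
$Z_{n+k}=E_0[\Lambda_n(W)Z_k^{(n)}(W_n)]$. By Fatou's lemma,
$Z_\infty\geq E_0[\Lambda_n(W)Y_n(W_n)]$. Both sides have mean $m$, so
\begin{equation}\label{fixed}
Z_\infty=E_0\big[\Lambda_n(W)\,Y_n(W_n)\big]\qquad\text{almost surely.}
\end{equation}
Conditioning on $\F_n$ yields $Z_n=m^{-1}\E[Z_\infty\,|\,\F_n]$. Thus $(Z_t)$
is uniformly integrable and converges in $L^1(\P)$.

Since $\Lambda_n>0$, \eqref{fixed} shows that $\{Z_\infty=0\}$ agrees, up to a
null set, with $\{E_0[Y_n(W_n)]=0\}$. It is therefore independent of every
$\F_n$, hence of itself. As $m>0$, its probability is $0$. Finally, $Z_\infty$
is not constant, because $\E Z_\infty=1$ while $\E Z_\infty^2\geq\E Z_1^2>1$ by
Jensen's inequality and \eqref{second}.
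\end{proof}

The second lemma replaces $Z_t$ by a partition function with a shorter time
horizon, as is done in \cite{CNN22}.

\begin{lemma}\label{lem-lln}
If $Z_t\to Z_\infty$ in $L^1(\P)$, then $u_\eps(f)\to\int f$ in $L^1(\P)$ for
every $f\in L^1(\R^d)$.
\end{lemma}

\begin{proof}
Fix $T>0$ and let $C_T(z)=\operatorname{Cov}(Z_T(z),Z_T(0))$. By
\eqref{scaling}, translation invariance and the Cauchy--Schwarz inequality,
\[
\E\Big|u_\eps(f)-\int f\Big|\leq\|f\|_1\,\E|Z_{\eps^{-2}}-Z_T|
+\Big(\iint f(x)f(y)\,C_T\Big(\frac{x-y}\eps\Big)\d x\,\d y\Big)^{1/2}.
\]
Since $V$ is bounded and compactly supported, \eqref{second} and bounded
convergence show that $C_T$ is bounded and vanishes at infinity. So the last
term tends to $0$ as $\eps\to0$, and the right side tends to
$\|f\|_1\,\E|Z_\infty-Z_T|$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-weak}]
By Lemma~\ref{lem-L2}, $\E Z_\infty=1$, so Lemmas~\ref{lem-dich} and
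\ref{lem-lln} apply. By \eqref{scaling}, $u_\eps(x)$ has the law of
$Z_{\eps^{-2}}$, which converges to $Z_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-strong} and Corollary \ref{cor-beta}:
an attracting drift}\label{sec-strong}

Fix $t>0$. Call a measurable function $\rho=\rho(W,W')>0$ a \emph{density} if
$E'\rho=1$ for almost every $W$. It describes a new law for $W'$, which may
depend on $W$ but not on the noise. Its \emph{cost} is
\[
J(\rho)=\bE\Big[\rho^{3/2}\exp\Big\{\frac{\beta^2}2\int_0^t
\big(V(0)-V(D_s)\big)\d s\Big\}\Big].
\]

\begin{lemma}\label{lem-jensen}
For every density $\rho$, we have
$\E\big[Z_t^{1/2}\big]\leq\e^{-\beta^2V(0)t/8}\,J(\rho)$.
\end{lemma}

\begin{proof}
Fix the noise and $W$. Apply Jensen's inequality to the convex function
$z\mapsto z^{-1/2}$, under the law of $W'$ weighted by $\rho$:
\[
Z_t^{-1/2}=\Big(E'\Big[\rho\,\frac{\Lambda_t(W')}{\rho}\Big]\Big)^{-1/2}
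\leq E'\big[\rho^{3/2}\Lambda_t(W')^{-1/2}\big].
\]
Multiplying by $\Lambda_t(W)$ and averaging over $W$, we get
\[
Z_t^{1/2}\leq\bE\big[\rho^{3/2}\,\Lambda_t(W)\,\Lambda_t(W')^{-1/2}\big].
\]
Now average over the noise. By \eqref{gauss} with $p=-1/2$,
\[
\E\big[Z_t^{1/2}\big]\leq\bE\Big[\rho^{3/2}\exp\Big\{\frac38\beta^2V(0)t
-\frac{\beta^2}2\int_0^tV(D_s)\,\d s\Big\}\Big]
=\e^{-\beta^2V(0)t/8}J(\rho).\qedhere
\]
\end{proof}

It remains to find a density for which $\log J(\rho)$ grows only linearly in
$\beta$.

\begin{prop}\label{prop-drift}
There is a density $\rho$ with
$J(\rho)\leq\exp\{\tfrac12\sqrt{6K}\,\beta\,td\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-strong}, given
Proposition \ref{prop-drift}]
Since $\frac12\sqrt{6K}\,d=V(0)\beta^*/8$, the lemma and the proposition give
\begin{equation}\label{decay}
\E\big[Z_t^{1/2}\big]\leq\exp\big\{-\tfrac18V(0)\,\beta\,(\beta-\beta^*)\,t\big\}.
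\end{equation}
Take $t=\eps^{-2}$ and use \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-drift}]
Let $g(x)=\sqrt{1+|x|^2}$ and $b=\nabla g=x/g$. Then $g\geq g(0)$, $|b|\leq1$
and $\Delta g\leq d$. The quantity
$V(0)-V(x)=\frac12\|\phi(\cdot+x)-\phi\|_2^2$ is at most $V(0)$, and also at
most $\frac12\|\nabla\phi\|_2^2\,|x|^2$. Hence
\begin{equation}\label{Vb}
V(0)-V(x)\leq K\,\frac{|x|^2}{1+|x|^2}=K\,|b(x)|^2 .
\end{equation}
Set $a=\beta\sqrt{K/6}$ and
\[
M=\int_0^tb(D_s)\cdot\d W_s,\qquad
M'=\int_0^tb(D_s)\cdot\d W'_s,\qquad
A=\int_0^t|b(D_s)|^2\,\d s .
\]
Our choice is
\[
\rho=\exp\{4aM'-8a^2A\},
\]
the Girsanov density that gives $W'$ the drift $4a\,b(W_s-W'_s)$, pointing
towards $W_s$. Conditionally on $W$, the path $W'$ is still a Brownian motion,
and $b$ is bounded. So $E'\rho=1$ by Novikov's criterion. By \eqref{Vb} and
$\beta^2K/2=3a^2$,
\[
J(\rho)\leq\bE\exp\{6aM'-12a^2A+3a^2A\}=\bE\exp\{6aM'-9a^2A\}.
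\]
The process $D$ has generator $\Delta$, so It\^o's formula gives
\begin{equation}\label{ito}
0\leq g(D_t)-g(D_0)=M-M'+\int_0^t\Delta g(D_s)\,\d s\leq M-M'+td .
\end{equation}
Thus $6aM'\leq3a(M+M')+3a\,td$, and
\[
J(\rho)\leq\e^{3a\,td}\;\bE\exp\{3a(M+M')-9a^2A\}.
\]
The quadratic variation of $M+M'$ is $2A\leq2t$. The last exponential is
therefore the terminal value of an exponential martingale, and has mean one.
Since $3a=\frac12\sqrt{6K}\,\beta$, the proof is complete.
\end{proof}

\begin{remark}
For $\beta>\beta^*$ one also gets $u_\eps(f)\to0$ in probability for every
Schwartz function $f$. To see this, start $W$ and $W'$ independently and
uniformly in a unit cube $Q$. Lemma~\ref{lem-jensen} then applies to
$Z_t(Q)=\int_QZ_t(x)\,\d x$. The only other change is that the lower bound $0$
in \eqref{ito} becomes $-\sqrt d$. So \eqref{decay} holds for $Z_t(Q)$ with an
extra factor $\e^{3a\sqrt d}$. Tiling $\R^d$ by unit cubes and using the
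subadditivity of the square root, we obtain
\[
\E|u_\eps(f)|^{1/2}\leq\sum_Q\Big(\eps^d\sup_{\eps Q}|f|\Big)^{1/2}\,
\E\big[Z_{\eps^{-2}}(Q)^{1/2}\big]
\leq C\eps^{-d/2}\,\e^{-V(0)\beta(\beta-\beta^*)/(8\eps^2)}
\]
for $\eps\leq1$, with $C$ independent of $\eps$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-beta}]
We split the noise as in \cite[Section 1.2]{L11} and \cite{MSZ16}. Write
$Z_t(\beta;\xi)$ to display the coupling and the noise. Let $\xi'$ be an
independent copy of $\xi$, and let $0<r<1$. Then $r\xi+\sqrt{1-r^2}\,\xi'$ is a
white noise, and integrating out $\xi'$ for each fixed path gives
\[
Z_t(r\beta;\xi)=\E\big[Z_t\big(\beta;\,r\xi+\sqrt{1-r^2}\,\xi'\big)\,\big|\,\xi\big].
\]
By Jensen's inequality, $\E[Z_t^{1/2}]$ is non-increasing in $\beta$. The
variables $Z_t^{1/2}$ are bounded in $L^2(\P)$, so
\[
h(\beta):=\E\big[Z_\infty^{1/2}\big]=\lim_{t\to\infty}\E\big[Z_t^{1/2}\big]
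\]
is non-increasing as well. Put $\bar\beta=\sup\{\beta>0:h(\beta)>0\}$.
Theorem~\ref{thm-weak} and \eqref{decay} give
$\beta_\star\leq\bar\beta\leq\beta^*$.

If $\beta<\bar\beta$, then $h(\beta)>0$. Hence $\E Z_\infty>0$, and
Lemmas~\ref{lem-dich} and \ref{lem-lln} give the conclusions of
Theorem~\ref{thm-weak}. If $\beta>\bar\beta$, then $Z_\infty=0$ almost surely,
and $u_\eps(x)\to0$ in probability by \eqref{scaling}.
\end{proof}

By Lemma~\ref{lem-dich}, $h(\beta)>0$ exactly when $(Z_t)$ is uniformly
integrable. So $\bar\beta$ is the same threshold as in \cite{MSZ16}.

\end{document}
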